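\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\tR}{\widetilde R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

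\begin{document}

\title[The crescent law for the non-backtracking matrix of $G(n,p)$]{The crescent law for the non-backtracking matrix of an Erd\H os--R\'enyi random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d=np$. Wang and Wood showed that the non-trivial non-backtracking eigenvalues of $G(n,p)$, divided by $\sqrt d$, collapse onto the unit circle when $d/\log n\to\infty$. We determine the two-dimensional law that this collapse hides. Whenever $d\to\infty$ and $p\to0$, however slowly, the $2n$ non-trivial eigenvalues fill the two crescents $d-4\sin^2(\arg\lambda)\le|\lambda|^2\le d$ with constant density $n/\pi$. Neither assumption can be dropped. The law also holds locally, and for $n^\gamma\le d\le n^{1-\gamma}$ there are no outliers away from the real axis. As a consequence, all but $o(n)$ poles of the Ihara zeta function satisfy the Riemann hypothesis for graphs.
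\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple graph with $n$ vertices and edge set $E$, and give each edge both of its orientations. The non-backtracking matrix $B$ of Hashimoto \cite{H89} is indexed by the $2|E|$ oriented edges. Its entry $B_{u\to v,\,x\to y}$ is $1$ when $v=x$ and $u\ne y$, and is $0$ in all other cases. We take $G$ to be the Erd\H os--R\'enyi graph $G(n,p)$, put $d=np$, and ask the following.

\begin{question}\label{q}
For large $d$, the non-trivial eigenvalues of $B$ gather near the circle of radius $\sqrt d$. Which region of the plane do they occupy, and with what density?
\end{question}

Interest in this spectrum comes from community detection \cite{Krz13} and from the Ihara zeta function $\det(I-uB)^{-1}$ \cite{Terras}. For fixed $d>1$, Bordenave, Lelarge and Massouli\'e \cite{BLM} proved that the second eigenvalue has modulus at most $\sqrt d+o(1)$, and McKenzie \cite{McK} recently proved the matching lower bound. Saade, Krzakala and Zdeborov\'a \cite{SKZ} derived cavity equations for the density of eigenvalues and solved them numerically. They saw a two-dimensional distribution inside the circle, whose support approaches the circle as $d$ grows.

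Let $A$ be the adjacency matrix and $D$ the diagonal matrix of the degrees $d_v$. The Ihara--Bass formula \cite{Bass} states that $\det(zI-B)=(z^2-1)^{|E|-n}\det M(z)$, where
\begin{equation}\label{e:M}
M(z)=z^2I-zA+D-I,\qquad \det M(z)=\det(zI-H),\qquad H=\begin{pmatrix}A&I-D\\ I&0\end{pmatrix}.
\end{equation}
We call the eigenvalues $\lambda_1,\dots,\lambda_{2n}$ of $H$ the \emph{non-trivial} eigenvalues. Wang and Wood \cite{WW} proved that, when $d/\log n\to\infty$, replacing $D$ by its mean does not change the limiting distribution of the $\lambda_i/\sqrt d$. The limit lives on the unit circle, and its real part follows a semicircle law. For dense enough graphs they also showed that the replacement moves each rescaled eigenvalue by $O(\sqrt{\log n/(np^2)})$. A perturbation bound of Coste and Zhu \cite{CZ} gives $O((\log n/d)^{1/4})$ for all $d\gg\log n$.

These results describe the arguments of the eigenvalues. They cannot describe the moduli, because once $D$ is replaced by its mean all non-real eigenvalues have the same modulus. In this paper we keep the fluctuations of $D$ and answer Question~\ref{q}. The rescaled spectrum turns out to have width of order $1/d$, which is much less than the relative fluctuation $1/\sqrt d$ of a degree.

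The proof starts from Girko's Hermitization (see \cite{BC}) and meets two obstacles. First, the usual self-consistent equation for the resolvent degenerates at our scale and has a half-circle of solutions. We single out the right one by an exact identity, in which the correlation between the degrees and the resolvent can be computed. Second, we need $\log|\det M(z)|$ up to an error $o(1/p)$, for a sparse complex symmetric matrix whose diagonal depends on its other entries. We control its small singular values by exchanging neighbors between two vertices, and by using that one extra edge hardly changes the law of the graph.

\subsection{Results}

Let $\nu$ be the uniform probability measure on the set
\[
\{(\theta,s):\ -\pi<\theta\le\pi,\ -4\sin^2\theta\le s\le0\},
\]
which has area $4\pi$. Our main result is the following.

\begin{thm}[Crescent law]\label{t:main}
Assume that $d=np\to\infty$ and $p\to0$. Then
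\[
\nu_n:=\frac1{2n}\sum_{i=1}^{2n}\delta_{(\arg\lambda_i,\ |\lambda_i|^2-d)}
\]
converges weakly in probability to $\nu$.
\end{thm}

Area in the $\lambda$-plane is half of area in the coordinates $(\theta,s)$. So the eigenvalues, without any rescaling, fill two crescents of total area $2\pi$ with density $n/\pi$. The crescents are bounded on the outside by the circle $|\lambda|=\sqrt d$, they meet at $\pm\sqrt d$, and their greatest width is about $2/\sqrt d$. The angular marginal of $\nu$ is the Wang--Wood law. The mean of $s$ under $\nu$ is $-3/2$, as the identity $\prod\lambda_i=\prod(d_v-1)$ suggests.

\begin{rem}
Both assumptions are needed. If $d$ is bounded, isolated vertices give $\nu_n$ atoms of non-vanishing mass. If $p\in(0,1)$ is fixed, the limiting arguments satisfy $|\cos\theta|\le\sqrt{1-p}$ by \cite{WW}. We do not identify the limit in these two cases. However, a diagonal argument shows that Theorem~\ref{t:main} describes $G(n,c/n)$ for large fixed $c$. For every $\kappa>0$ and all $c\ge c_0(\kappa)$, the L\'evy--Prokhorov distance from $\nu_n$ to $\nu$ is at most $\kappa$ with probability at least $1-\kappa$, once $n$ is large.
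\end{rem}

We deduce Theorem~\ref{t:main} from a local statement. It concerns a window whose size is comparable to the width of the crescent, and which contains of the order of $1/p$ eigenvalues.

\begin{thm}\label{t:local}
Assume that $d\to\infty$ and $p\to0$. Fix $\theta\in(0,\pi)$, and for $\lambda_i\neq0$ put $\zeta_i=2d\log(e^{-i\theta}\lambda_i/\sqrt d)$, using the principal logarithm. For every continuous compactly supported $f:\C\to\mathbb R$,
\[
p\sum_if(\zeta_i)\longrightarrow\frac1{4\pi}\int_{-4\sin^2\theta\le\Re\zeta\le0}f(\zeta)\,\mathrm d^2\zeta\qquad\text{in probability.}
\]
\end{thm}

Let $\varrho$ be the spectral radius of $B$. The Riemann hypothesis for graphs \cite{Terras} asks that $B$ have no eigenvalue with $\sqrt\varrho<|\lambda|<\varrho$; see \cite{Kho} for asymptotic versions for $G(n,p)$. Almost all non-trivial eigenvalues have modulus $(1+o(1))\sqrt\varrho$, so a first-order law cannot tell on which side of the critical circle they lie. The crescent law can.

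\begin{cor}\label{c:RH}
If $d\to\infty$ and $p\to0$, then $\frac1n\#\{i:|\lambda_i|>\sqrt\varrho\}\to0$ in probability.
\end{cor}

Our last result excludes outliers at the scale of the crescent. It says nothing about eigenvalues close to the real axis.

\begin{thm}\label{t:out}
Fix $\gamma,\delta,k>0$ and assume that $n^\gamma\le d\le n^{1-\gamma}$. With probability $1-O(n^{-k})$, every eigenvalue $\lambda$ of $B$ with $|\sin\arg\lambda|\ge\delta$ satisfies
\[
d-4\sin^2(\arg\lambda)-\delta\le|\lambda|^2\le d+\delta .
\]
\end{thm}

Theorem~\ref{t:main} is a non-backtracking counterpart of the sparse circular law of Rudelson and Tikhomirov \cite{RT}, which also requires no rate in $np\to\infty$. Thin two-dimensional spectra are familiar from almost Hermitian random matrices \cite{FKS}. There the Hermitian and anti-Hermitian parts are independent, whereas here both are functions of $A$.

Several of our tools come from earlier work. The quaternionic resolvent is standard \cite{BC}, and an equivalent regularization of $M(z)$ is used in \cite{SKZ}. The moment bootstrap in the appendix follows Cacciapuoti, Maltsev and Schlein \cite{CMS}. Sah, Sahasrabudhe and Sawhney \cite{SSS} use unique neighbors to spread approximate null vectors. Exchanging entries between two rows is a basic tool for regular digraphs \cite{Cook,LLTTY}. Three further devices appear in the proof of the oriented Kesten--McKay law by He and Huang \cite{HH}: evaluating at Gaussian rationals, bounding determinants arithmetically, and excluding resonant pairs by supersaturation.

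\subsection{Outline}
Section~\ref{s:res} computes the regularized resolvent. Section~\ref{s:bulk} derives Theorems~\ref{t:main} and~\ref{t:local} and Corollary~\ref{c:RH} from this computation and from a bound on small singular values, which is proved in Section~\ref{s:small}. Section~\ref{s:out} proves Theorem~\ref{t:out}. Appendix~\ref{s:app} contains the a priori resolvent bounds.

\subsection{Background definitions}
From now on $d\to\infty$, $p\to0$, and $n$ is large. Random probability measures $\nu_n$ converge \emph{weakly in probability} to $\nu$ if $\int f\,\mathrm d\nu_n\to\int f\,\mathrm d\nu$ in probability for each bounded continuous $f$. We set $\arg0=0$.

We write $u\sim v$ for adjacency, $e_v$ for the coordinate vectors and $\one$ for the all-ones vector. The space of vectors supported on $S$ is $\C^S$, and $x_S$, $K_{S,S'}$ denote restrictions. The Euclidean and operator norms are $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\|U\|_q=(\E|U|^q)^{1/q}$. Singular values $\sigma_1\le\sigma_2\le\cdots$ are listed in \emph{increasing} order. The letters $C,c$ denote positive constants that may change from line to line.

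For deterministic $b$, the notation $U\prec b$ means that $\|U\|_q\le C_qb$ for every fixed $q$, uniformly in vertices and spectral parameters. No factor $n^{o(1)}$ is allowed. By H\"older's inequality such bounds can be multiplied.

\section{The regularized resolvent}\label{s:res}

\subsection{A priori bounds}
We consider $z$ in the annulus $\cA=\{z:\left||z|^2-d\right|\le d^{2/3}\}$, and we write
\[
\theta=\arg z,\qquad s=|z|^2-d,\qquad w=\frac z{\sqrt d},\qquad
K=K(z)=\frac{M(z)}{z\sqrt d}=wI+\frac{D-I}{dw}-\frac A{\sqrt d}.
\]
Then $|w|=1+O(d^{-1/3})$, and $K$ is symmetric, so that $K^*=\bar K$.

Regard $\C$ as a subfield of the quaternions, with $jc=\bar cj$ for $c\in\C$. For $\eta>0$ we have $(K+\eta j)(K+\eta j)^*=KK^*+\eta^2$. Therefore
\[
R=R(\eta):=(K+\eta j)^{-1}=g-hj,\qquad g=K^*(KK^*+\eta^2)^{-1},\qquad h=\eta(K^*K+\eta^2)^{-1}.
\]
Abbreviate $g_v=g_{vv}$ and $h_v=h_{vv}>0$, and define real numbers $Q_0,Q_1,Q_2$ by
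\[
Q=\frac1n\tr R=Q_0-Q_1i-Q_2j,\qquad\text{so that}\quad Q_2=\frac1n\sum_vh_v .
\]
Since $RR^*=h/\eta$ and $R^*R=\bar h/\eta$, we have $\|R\|\le1/\eta$ and
\begin{equation}\label{e:ward}
\sum_u|R_{uv}|^2=\sum_u|R_{vu}|^2=h_v/\eta .
\end{equation}
From $\partial_\eta R=-RjR$ we get $|\partial_\eta R_{uv}|\le\sqrt{h_uh_v}/\eta$. It follows that
\begin{equation}\label{e:mono}
\eta|R_{vv}(\eta)|\text{ is non-decreasing},\qquad |R_{uv}(\eta)|\le1+\int_\eta^1\sqrt{h_u(y)h_v(y)}\,\frac{\mathrm dy}y\quad(\eta\le1).
\end{equation}
Let $r$ be the vector with entries $r_v=K_{vv}+\eta j-(d_v-d)/\sqrt d$, so $\|r\|\prec\sqrt n$ for $\eta\le1$. Because $(K+\eta j)\one=r-\sqrt d\,\one$, we have
\begin{equation}\label{e:one}
\sqrt d\,R\one=Rr-\one,\qquad\sqrt d\,\one^TR=r^TR-\one^T .
\end{equation}

Fix a constant $L\ge2$, on which all other constants may depend, and put
\[
\eta_0=\max(d^{-L},1/n),\qquad\eps=\min(d,n\eta)^{-1/6},\qquad\Lambda_{uv}=1+\max_{a,b\in\{u,v\}}|R_{ab}| .
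\]

\begin{pro}\label{p:weak}
For $z\in\cA$ and $\eta_0\le\eta\le1$,
\[
R_{vv}\prec1,\qquad R_{vv}-Q\prec\eps,\qquad(Q-\cos\theta)^2+\sin^2\theta\prec\eps+p+\eta .
\]
\end{pro}

The proof is in Appendix~\ref{s:app}. Together with \eqref{e:ward}--\eqref{e:one}, the first bound gives
\begin{equation}\label{e:apriori}
\Lambda_{uv}\prec\log d,\qquad\frac1n\sum_u\Lambda_{uv}^2\prec1,\qquad(R\one)_v\prec\sqrt{\frac n{d\eta}},\qquad\|R\one\|\prec\frac1\eta\sqrt{\frac nd},
\end{equation}
and the last two bounds hold for $\one^TR$ as well.

In the rest of this section $\eta_0\le\eta\le1/d$, so that $\sqrt p\le\eps$ and $\eta\le\eps$. Taking the real part and the modulus of $(Q-\cos\theta)^2$, we find
\begin{equation}\label{e:circle}
Q_0-\cos\theta\prec\sqrt\eps,\qquad Q_1^2+Q_2^2-\sin^2\theta\prec\eps .
\end{equation}
This only places $Q$ near a half-circle. We need a second equation to locate it.

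\subsection{The second equation}
Assume that $\sin\theta$ is bounded below by a positive constant, and put $t=d\eta\le1$. The matrix $Y=(K-K^*)/2i$ is diagonal, with $Y_{vv}=\frac{\sin\theta}{d|w|}(s+1+d-d_v)$. The definition of $g$ gives $\eta\Im\tr g=-\sum_vY_{vv}h_v$. In terms of the polynomial
\[
F(Q)=Q_2\big(s+2\sin^2\theta-2Q_1\sin\theta\big)-\frac{|w|t}{\sin\theta}Q_1,
\]
this exact identity reads
\begin{equation}\label{e:exact}
F(Q)=\frac1n\sum_v(d_v-d)h_v-Q_2(\cos2\theta+2Q_1\sin\theta).
\end{equation}
We will show that the two terms on the right nearly cancel.

For distinct non-adjacent vertices $u,v$ and a function $\Phi$ of the graph, let $\Phi^+$ be its value after the edge $uv$ is added, and let $\Delta\Phi=\Phi^+-\Phi$. In particular
\begin{equation}\label{e:V}
V:=\Delta K=\frac1{dw}(e_ue_u^T+e_ve_v^T)-\frac1{\sqrt d}(e_ue_v^T+e_ve_u^T).
\end{equation}
Let $\langle\,\cdot\,\rangle$ denote $d/n^2$ times the sum over all such ordered pairs $(u,v)$. Conditioning on the other edges gives
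\begin{equation}\label{e:ibp}
\E[(A_{uv}-p)\Phi]=p\,\E[(1-A_{uv})\Delta\Phi].
\end{equation}
Theorem~\ref{t:out} will require errors that are small relative to $Q_2$. We therefore let $\Xi$ stand for any random variable of the form $\frac1n\sum_v\xi_vh_v$ with $0\le\xi_v\prec1$.

\begin{pro}\label{p:second}
Let $\phi=\phi(Q)$ be a real polynomial in $Q_0,Q_1,Q_2$ with bounded degree and coefficients. For every fixed $k$,
\[
|\E[F\phi]|\le\E\bigg[\Xi\cdot\bigg(\sqrt\eps\,|\phi|+\sum_{l\ge1}|\nabla^l\phi|\Big(\frac{Q_2+\eps}{n\eta}\Big)^l\bigg)\bigg]+O(d^{-k}).
\]
\end{pro}

\begin{proof}
By \eqref{e:ibp},
\[
\E\Big[\frac\phi n\sum_v(d_v-d+p)h_v\Big]=\E\big[\phi\,\langle\Delta h_v\rangle+\langle h_v^+\Delta\phi\rangle\big].
\]
We expand $R^+=R-RVR+RVRVR-\cdots$, which converges geometrically when $\Lambda_{uv}\le d^{1/4}$. By \eqref{e:apriori} this condition fails with probability smaller than any power of $d$. Also $\|R\|,\|R^+\|\le d^L$ always. So we may use the remainder bounds below for all pairs, at a cost $O(d^{-k})$ in expectation.

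\emph{Step 1: $\langle\Delta h_v\rangle=Q_2(\cos2\theta+2Q_1\sin\theta)+O(\sqrt\eps\,\Xi)$.}
For a quaternion $q=c-c'j$ with $c,c'\in\C$, write $[q]=c'$. Then $|[qq']|\le|q||[q']|+|[q]||q'|$, and $|[R_{ab}]|=|h_{ab}|\le\sqrt{h_ah_b}$. Hence
\begin{equation}\label{e:exp}
\Delta h_v=\frac{[R_{vu}R_{vv}+R_{vv}R_{uv}]}{\sqrt d}+\frac{[R_{vv}(R_{uu}-w^{-1})R_{vv}]}d+\frac{[Z_{uv}]}d+O\Big(\frac{\Lambda_{uv}^3(h_u+h_v)}{d^{3/2}}\Big).
\end{equation}
Here $Z_{uv}$ is a sum of four products. Each has two factors from $\{R_{uv},R_{vu}\}$ and one from $\{R_{vv},-w^{-1}\}$.

The remainder in \eqref{e:exp} contributes $O(\eps\Xi)$ to $\langle\Delta h_v\rangle$, by \eqref{e:apriori}. So does $Z_{uv}$, since \eqref{e:ward} and Cauchy--Schwarz give
\[
\frac1n\sum_u|[Z_{uv}]|\le C(1+|R_{vv}|)\,h_v\Big(\frac{h_v}{n\eta}+\sqrt{\frac{Q_2}{n\eta}}\Big).
\]

The numerator of the second term in \eqref{e:exp} equals
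\[
2\Re\big(g_v(g_u-w^{-1})\big)\,h_v+(|g_v|^2-h_v^2)\,h_u .
\]
By Cauchy--Schwarz, including the pairs with $u=v$ or $u\sim v$ costs $O(\sqrt p\,\Xi)$. In the two coefficients, replace $g_u,g_v$ by $Q_0-iQ_1$, replace $h_v$ by $Q_2$, and replace $w$ by $e^{i\theta}$. This costs $O(\eps\Xi)$ by Proposition~\ref{p:weak}, and it leaves
\[
Q_2\big(3Q_0^2-Q_1^2-Q_2^2-2Q_0\cos\theta+2Q_1\sin\theta\big).
\]
By \eqref{e:circle}, this is the claimed main term up to $O(\sqrt\eps\,\Xi)$.

The two halves of the first term in \eqref{e:exp} are handled in the same way, so we treat $R_{vu}R_{vv}$. Its contribution is $\sqrt d\,n^{-2}\sum_v[(R\chi_v)_vR_{vv}]$, where $\chi_v=\one-e_v-Ae_v$. From $R(K+\eta j)=I$ we get
\begin{equation}\label{e:chi}
R\chi_v=R\one-Re_v-\sqrt d\,\big(Re_v(K_{vv}+\eta j)-e_v\big).
\end{equation}
Jensen's inequality gives $Q_2\ge\eta/(n^{-1}\|K\|_F^2+\eta^2)$, so $\eta=O(\Xi)$. Thus the terms of \eqref{e:chi} other than $R\one$ contribute $O(p\,\Xi)$. Next,
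\[
[(R\one)_vR_{vv}]=(g\one)_vh_v+(h\one)_v\bar g_v,
\]
and the first summand contributes $O((n\eta)^{-1/2}\Xi)$ by \eqref{e:apriori}. For the second, note that $\eta\|R\|^2=\|h\|\le nQ_2$. By \eqref{e:one},
\[
\one^Th\one=\eta\|R\one\|^2\le\frac2d\big(nQ_2\|r\|^2+n\eta\big)=O(n^2\Xi/d).
\]
Write the vector $(g_v)_v$ as $(Q_0-iQ_1)\one+y$, where $\|y\|\prec\eps\sqrt n$. Since $h$ is positive definite,
\[
\frac{\sqrt d}{n^2}\Big|\sum_v(h\one)_v\bar g_v\Big|\le\frac{\sqrt d}{n^2}\Big(|Q|\,\one^Th\one+\|y\|\sqrt{nQ_2\,\one^Th\one}\Big)=O(\eps\Xi).
\]

\emph{Step 2: the term $\langle h_v^+\Delta\phi\rangle$.}
Put $\Delta_1=\frac1{n\sqrt d}\sum_a(R_{au}R_{va}+R_{av}R_{ua})$. The expansion of $R^+$ and \eqref{e:ward} give
\[
|\Delta Q|\le C\frac{h_u+h_v}{\sqrt d\,n\eta},\qquad|\Delta Q-\Delta_1|\le C\Lambda_{uv}\frac{h_u+h_v}{d\,n\eta},\qquad|\Delta h_v|\le C\Lambda_{uv}\frac{h_u+h_v}{\sqrt d}.
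\]
By Taylor's formula,
\[
|h_v^+\Delta\phi-h_v\nabla\phi\cdot\Delta_1|\le\frac{C\Lambda_{uv}(h_u+h_v)}d\sum_{l\ge1}|\nabla^l\phi|\Big(\frac{h_u+h_v}{n\eta}\Big)^l .
\]
We have $h_v/(Q_2+\eps)\prec1$ by Proposition~\ref{p:weak}, and $\frac1n\sum_u\Lambda_{uv}^2\prec1$. So applying $\langle\,\cdot\,\rangle$ to the right side gives an error of the stated form.

Finally, \eqref{e:chi}, \eqref{e:apriori} and $d^2\eta\le n$ show that $\|R\chi_v\|\prec\eta^{-1}\sqrt{n/d}$, and the same holds for $\chi_v^TR$. Summing over the non-neighbors $u$ of $v$ and using \eqref{e:ward},
\[
\frac dn\Big|\sum_u\Delta_1\Big|\le\frac{\sqrt d}{n^2}\big(\|R\chi_v\|+\|\chi_v^TR\|\big)\sqrt{h_v/\eta}\prec(n\eta)^{-3/2}\le\frac\eps{n\eta}.
\]
Hence $\langle h_v\nabla\phi\cdot\Delta_1\rangle$ is also of the stated form. The two steps and \eqref{e:exact} prove the proposition.
\end{proof}

\subsection{The limit of $Q$}
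For $\theta\in(0,\pi)$, $t\in(0,1]$ and $s\in\mathbb R$, let $x_t(s)$ be the solution $x\in(-1,1)$ of
\begin{equation}\label{e:x}
\frac{tx}{\sin\theta\sqrt{1-x^2}}+2x\sin^2\theta=s+2\sin^2\theta .
\end{equation}
It exists and is unique because the left side increases strictly from $-\infty$ to $\infty$. As $t\to0$, it converges to the point $x_0(s)$ of $[-1,1]$ nearest to $1+s/(2\sin^2\theta)$. The function $x_0$ is non-constant exactly on $[-4\sin^2\theta,0]$, and this is where the crescent comes from.

\begin{cor}\label{c:Q}
Fix $t\in(0,1]$ and take $\eta=t/d$. If $\arg z\to\theta\in(0,\pi)$ and $|z|^2-d\to s\in\mathbb R$, then $Q_0\to\cos\theta$ and $Q_1\to x_t(s)\sin\theta$ in $L^1$.
\end{cor}

\begin{proof}
Here $n\eta=t/p\to\infty$, so $\eps\to0$. Proposition~\ref{p:second} with $\phi=F$ gives $\E F^2\to0$. By \eqref{e:circle}, each subsequential limit of the law of $(Q_0,Q_1,Q_2)$ is carried by the points $(\cos\theta,x\sin\theta,\sqrt{1-x^2}\sin\theta)$ at which the limit of $F$ vanishes. This excludes $x=\pm1$ and forces \eqref{e:x}. Uniform integrability follows from $Q\prec1$.
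\end{proof}

\section{The bulk distribution: proving Theorems~\ref{t:main} and~\ref{t:local}}\label{s:bulk}

Call $z\in\cA$ \emph{admissible} if $\lfloor d\rfloor z\in\Z[i]$ and $z\notin\Z[i]$. The next theorem, proved in Section~\ref{s:small}, removes the regularization at admissible points.

\begin{thm}\label{t:small}
There is a constant $C$ such that, for fixed $t\in(0,1]$ and $\kappa>0$ and any sequence of admissible $z$,
\[
\limsup_{n\to\infty}\Pr\bigg(\frac p2\sum_{i=1}^n\log\Big(1+\frac{t^2}{d^2\sigma_i(K)^2}\Big)>\kappa\bigg)\le\frac{Ct}\kappa .
\]
\end{thm}

\subsection{Proof of Theorem~\ref{t:local}}
Put $z(\zeta)=\sqrt d\exp(i\theta+\zeta/(2d))$. On compact sets, $|z(\zeta)|^2-d\to\Re\zeta$ and $\arg z(\zeta)\to\theta$. With $K=K(z(\zeta))$, define
\[
U_n(\zeta)=p\log|\det K|,\qquad U_{n,t}(\zeta)=\frac p2\log\det(KK^*+t^2/d^2)\ge U_n(\zeta).
\]
The function $U_n$ is subharmonic. It suffices to treat smooth compactly supported $f$, and for these \eqref{e:M} gives
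\begin{equation}\label{e:green}
p\sum_if(\zeta_i)=\frac1{2\pi}\int U_n\nabla^2f ,
\end{equation}
where $\nabla^2$ here denotes the Laplacian.

By Corollary~\ref{c:Q} and the bound $g_v\prec1$,
\[
\partial_\zeta U_{n,t}=\frac p2\tr(g\,\partial_\zeta K)=\frac1{4n}\sum_v\Big(w-\frac{d_v-1}{dw}\Big)g_v\longrightarrow\frac12\big(x_t(\Re\zeta)\sin^2\theta+i\sin\theta\cos\theta\big)
\]
in $L^1$, uniformly for $\zeta$ in compact sets. Integrating along segments, we get in the same sense
\begin{equation}\label{e:Ut}
U_{n,t}(\zeta)-U_{n,t}(0)\longrightarrow W_t(\zeta):=\sin^2\theta\int_0^{\Re\zeta}x_t(s)\,\mathrm ds-\sin\theta\cos\theta\,\Im\zeta .
\end{equation}
The functions $W_t$ are $1$-Lipschitz. As $t\to0$ they converge locally uniformly to $W_0$, and $\frac1{2\pi}\nabla^2W_0$ is $\frac1{4\pi}$ times the indicator of the strip $-4\sin^2\theta\le\Re\zeta\le0$.

It remains to compare $U_n$ with $U_{n,t}$. Fix $\kappa\in(0,1)$. Every point of the support of $f$ is within $O(d^{-1/2})$ of some $\zeta$ with $z(\zeta)$ admissible. So we may cover the support by $O(\kappa^{-2})$ discs of radius $\kappa$ with such centers. On a disc with center $\zeta'$, the average of $U_n$ is at least $U_n(\zeta')$. By \eqref{e:Ut}, the average of $U_{n,t}$ is at most $U_{n,t}(\zeta')+2\kappa$ with probability $1-o(1)$. Applying Theorem~\ref{t:small} at each center, we obtain
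\[
\limsup_{n\to\infty}\Pr\Big(\int_{\operatorname{supp}f}|U_{n,t}-U_n|>C_f\kappa\Big)\le\frac{C_f\,t}{\kappa^3}.
\]
Insert this and \eqref{e:Ut} in \eqref{e:green}. Letting $n\to\infty$, then $t\to0$, then $\kappa\to0$ proves the theorem. \qed

\subsection{Proof of Theorem~\ref{t:main}}
Let $\varphi\ge0$ be continuous with compact support in $(0,\pi)\times\mathbb R$. Let $\chi\ge0$ be continuous and compactly supported on $\mathbb R$, with integral $1$. For $\theta\in(0,\pi)$ put
\[
Z_n(\theta)=p\sum_{\lambda_i\ne0}\varphi\big(\theta,\,d\log(|\lambda_i|^2/d)\big)\,\chi\big(2d(\arg\lambda_i-\theta)\big).
\]
By Theorem~\ref{t:local}, $Z_n(\theta)$ converges in probability to $Z(\theta)=\frac1{4\pi}\int_{-4\sin^2\theta}^0\varphi(\theta,s)\,\mathrm ds$. Since $Z_n\ge0$, dominated convergence gives $\E\int_0^\pi(Z-Z_n)_+\to0$. By uniform continuity, $\int_0^\pi Z_n=\int\varphi\,\mathrm d\nu_n+o(1)$. Hence
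\[
\Big(\int\varphi\,\mathrm d\nu-\int\varphi\,\mathrm d\nu_n\Big)_+\to0\quad\text{in probability.}
\]
The same holds on $(-\pi,0)\times\mathbb R$, because $H$ is real. These two open sets carry all the mass of $\nu$. By approximation from below, the last display therefore holds for every continuous $\varphi$ with $0\le\varphi\le1$. Applying it to $\varphi$ and to $1-\varphi$ finishes the proof. \qed

\subsection{Proof of Corollary~\ref{c:RH}}
We have $\nu(s\ge-\kappa)\le\kappa/2$. By Theorem~\ref{t:main}, it suffices to show that $\Pr(\varrho\ge d-\kappa)\to1$ for each $\kappa>0$. Put $z=d-\kappa$ and $y=(d_v-d)_v$.

First and second moments show that $\one^Ty=o(n)$, $\|y\|^2=(1+o(1))nd$ and $y^TDy=O(nd^2)$, all in probability. Given the neighbors of $v$, the variable $(Ay)_v$ has mean $(1-2p)d_v$ and variance at most $2dd_v$. Thus $|y^TAy|\le\|y\|\|Ay\|=O(nd^{3/2})$ in probability. Since $M(z)\one=(z-1)((1-\kappa)\one-y)$, we get
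\[
(\one+y/z)^TM(z)(\one+y/z)=nd\,\big((1-\kappa)-2+1+o(1)\big),
\]
which is negative with probability $1-o(1)$. As $M(z')$ is positive definite for large real $z'$, the polynomial $\det M$ then has a real root larger than $z$. This root is an eigenvalue of $B$. \qed

\section{Small singular values: proving Theorem~\ref{t:small}}\label{s:small}

Take $L=10$, write $\sigma_i=\sigma_i(K)$, and let $\cN(y)=\#\{i:\sigma_i\le y\}$. Since $\cN(y)\le2nyQ_2(y)$, Proposition~\ref{p:weak} gives
\begin{equation}\label{e:wegner}
\E\,\cN(y)\le Cny\qquad(y\ge\eta_0).
\end{equation}
For $\eta=t/d$ it follows that
\[
\E\sum_i\log\Big(1+\frac{\eta^2}{\max(\sigma_i,\eta_0)^2}\Big)=\int_{\eta_0}^\infty\frac{2\eta^2\,\E\,\cN(y)}{y(y^2+\eta^2)}\,\mathrm dy\le\frac{Ct}p .
\]
By Markov's inequality, Theorem~\ref{t:small} is reduced to the statement
\begin{equation}\label{e:goal}
p\sum_i\log_+(\eta_0/\sigma_i)\to0\quad\text{in probability.}
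\end{equation}
Passing to subsequences, we treat $d\ge n^{1/10}$ and $d<n^{1/10}$ separately.

\subsection{Large degrees}
If $d\ge n^{1/10}$, then $\eta_0=1/n$, and $\cN(\eta_0)$ is tight by \eqref{e:wegner}. As $p\to0$, the next proposition gives \eqref{e:goal} in this case.

\begin{pro}\label{p:dense}
If $d\ge n^{1/10}$ and $z\in\cA$, then $\Pr(\sigma_1\le\delta/n)\le C\delta+o(1)$ for each fixed $\delta\in(0,1)$, with $C$ independent of $\delta$.
\end{pro}

\begin{proof}
We construct a statistic whose mean is almost unchanged by a random extra edge, but which has a large upward drift when $\sigma_1\le\delta/n$. Let
\[
\cH=n\begin{pmatrix}0&K\\K^*&0\end{pmatrix},\qquad f(\lambda)=\int_\delta^1\log\frac{\lambda^2+y^2}{\lambda^2+1}\,\mathrm dy,\qquad\Phi=\tr f(\cH).
\]
The eigenvalues $\mu_1,\dots,\mu_{2n}$ of $\cH$ are the numbers $\pm n\sigma_i$. With $g,h$ evaluated at $\eta=y/n$,
\begin{equation}\label{e:herm}
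(\cH-iy)^{-1}=\frac1n\begin{pmatrix}i\bar h&\bar g\\g&ih\end{pmatrix}.
\end{equation}
Below, $R$, $h$ and $\Lambda_{uv}$ are evaluated at $\eta=1/n$ unless stated otherwise. We have
\[
f'(\lambda)=2\arctan(\lambda/\delta)-2\arctan\lambda-\frac{2(1-\delta)\lambda}{1+\lambda^2},
\]
and, with $C$ independent of $\delta$,
\begin{equation}\label{e:f}
|f|+(1+|\lambda|)|f'|\le\frac C{1+\lambda^2},\qquad f''\ge\frac1\delta1_{\{|\lambda|\le\delta\}}-\frac C{(1+\lambda^2)^2}.
\end{equation}
Since $\tr(1+\cH^2)^{-1}=2Q_2\prec1$, we get $\Phi\prec1$. Then \eqref{e:ibp} and Cauchy--Schwarz give
\begin{equation}\label{e:stat}
\E\langle\Delta\Phi\rangle=\frac1n\E\Big[\Phi\sum_{u\ne v}(A_{uv}-p)\Big]=O(\sqrt p).
\end{equation}

Let $W=\Delta\cH$. It is supported on four coordinates and has norm $O(n/\sqrt d)$. Write $W_{kl}$ for its entries in an orthonormal eigenbasis of $\cH$. Second-order perturbation theory gives
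\begin{equation}\label{e:taylor}
\Delta\Phi=\tr f'(\cH)W+\frac12\sum_{k,l}\mathsf D(\mu_k,\mu_l)|W_{kl}|^2+\mathrm{Rem},\qquad\mathsf D(\lambda,\mu)=\frac{f'(\lambda)-f'(\mu)}{\lambda-\mu},
\end{equation}
where $\mathsf D(\lambda,\lambda)=f''(\lambda)$.

\emph{The remainder.} Adding the edge changes $\tr\log(\cH^2+y^2)$ by $2\log|\det(I+(\cH-iy)^{-1}W)|$, which is a $4\times4$ determinant. By \eqref{e:herm}, its Taylor remainder is $O(\Lambda_{uv}(y/n)^3d^{-3/2})$ when $\Lambda_{uv}(y/n)\le d^{1/4}$, and it is always bounded by a power of $n$. By \eqref{e:mono}, $\Lambda_{uv}(y/n)\prec\delta^{-1}\log d$ for $\delta\le y\le1$. Hence $\E\langle|\mathrm{Rem}|\rangle=o(1)$.

\emph{The linear term.} Adding all missing edges produces the complete graph. So the upper right block of $\langle W\rangle$ is $2p(\beta I-d^{-1/2}\one\one^T-K)$, for a scalar $\beta=O(1/p)$. By \eqref{e:f}, the parts $\beta I$ and $K$ contribute $O(Q_2)$ to $\tr f'(\cH)\langle W\rangle$. By Cauchy--Schwarz and \eqref{e:apriori}, the part $\one\one^T$ contributes at most $Cpd^{-1/2}n^{-2}\|R\one\|^2\prec d^{-1/2}$. Thus $\langle\tr f'(\cH)W\rangle\prec1$.

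\emph{The quadratic term.} We claim that
\begin{equation}\label{e:D}
\mathsf D(\lambda,\mu)+\frac{\mu f'(\lambda)}{1+\mu^2}+\frac{\lambda f'(\mu)}{1+\lambda^2}\ge\frac1\delta1_{\{|\lambda|,|\mu|\le\delta\}}-\frac C{(1+\lambda^2)(1+\mu^2)}.
\end{equation}
For $|\lambda|,|\mu|\le\delta$ this is immediate from \eqref{e:f}. In general, write $\lambda=\tan a$ and $\mu=\tan b$ with $|a-b|\le\pi/2$, and put $\Psi(a)=(1+\lambda^2)f'(\lambda)$. By \eqref{e:f}, $\Psi$ extends to a continuous $\pi$-periodic function with $\Psi'\ge-C$. The left side of \eqref{e:D}, multiplied by $(1+\lambda^2)(1+\mu^2)$, equals $(\Psi(a)-\Psi(b))\cot(a-b)\ge-C$. This proves the claim.

Multiply \eqref{e:D} by $|W_{kl}|^2$ and sum. Each of the three product terms gives a trace $\tr(X_1WX_2W)$, with $X_1,X_2$ among $f'(\cH)$, $\cH(1+\cH^2)^{-1}$ and $(1+\cH^2)^{-1}$. By \eqref{e:herm} and \eqref{e:f}, the relevant $4\times4$ blocks of these matrices have norm $O(\Lambda_{uv}/n)$. So the traces are $O(\Lambda_{uv}^2/d)$, and $\langle\Lambda_{uv}^2/d\rangle\prec1$ by \eqref{e:apriori}.

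Let $x$ and $y$ be unit right and left singular vectors for $\sigma_1$. Combining \eqref{e:stat}--\eqref{e:D}, and keeping only the eigenvalues $\pm n\sigma_1$, we obtain
\begin{equation}\label{e:drift}
\E\big[1_{\{n\sigma_1\le\delta\}}\langle n^2|y^*Vx|^2\rangle\big]\le C\delta+o(1).
\end{equation}
The bracket is the sum over non-adjacent pairs of
\[
\big|\bar y_ux_v+\bar y_vx_u-(\bar y_ux_u+\bar y_vx_v)/z\big|^2 .
\]
Summed over all $u,v$, the terms $|\bar y_ux_v+\bar y_vx_u|^2$ give $2+2|y^Tx|^2\ge2$. When $n\sigma_1\le1$, we have $|x_u|^2,|y_u|^2\le2h_u/n$. On that event, the pairs with $u=v$ or $u\sim v$ contribute an amount $\prec\sqrt p$, and the squares of the terms containing $1/z$ contribute an amount $\prec1/d$. So the bracket is at least $1$ on $\{n\sigma_1\le\delta\}$, outside an event of probability $o(1)$. Now \eqref{e:drift} gives the result.
\end{proof}

\subsection{Approximate null vectors are spread out}
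In the rest of this section, $d<n^{1/10}$ and $z$ is admissible. For any vertex set $U$, the determinant $\det M_{U,U}$ is a monic integer polynomial of degree $2|U|$, evaluated at $z$. Since $z$ is not an algebraic integer, $\lfloor d\rfloor^{2|U|}\det M_{U,U}$ is a non-zero Gaussian integer. Therefore
\begin{equation}\label{e:liou}
|\det M_{U,U}|\ge d^{-2|U|}.
\end{equation}
In particular $K$ is invertible. Put
\[
\rho=(\log d)^{-10},\qquad\ell_k=\log(n/k),\qquad\tau_k=e^{-\ell_k^7},\qquad\omega_k=e^{-\ell_k^8},
\]
and let $x_k^*$ denote the $k$th largest of the numbers $|x_u|$.

\begin{lem}\label{l:spread}
Fix a set $J$ of at most four vertices. With probability $1-O(e^{-cd})$, the following holds for all $1\le k\le n/d^4$, $x\in\C^n$ and $\alpha\in\C$. If $x_k^*\ge1$ and $\|(Mx)_{J^c}\|\le\tau_k\sqrt n$, then $|x_u-\alpha|>\tau_k$ for more than $2\rho n$ vertices $u$.
\end{lem}

\begin{proof}
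\emph{Step 1: graph properties.} With probability $1-O(e^{-cd})$, the following hold.
\begin{enumerate}
\item[(a)] The sum of the degrees is at most $2nd$, and at most $n/d$ degrees exceed $2d$.
\item[(b)] Every set of $m\le n/d$ vertices has total degree at most $12m(d+\ell_m)$.
\item[(c)] Let $1\le|S|=m\le n/(2d)$, and suppose that the induced graph $G[S]$ has at most $m/\ell_m$ components avoiding $J$. Then at least $dm/4$ vertices outside $S\cup J$ have exactly one neighbor in $S$.
\end{enumerate}
Property (a) follows from the Chernoff and Markov inequalities. For (b), a given set meets more than $6m(d+\ell_m)$ edges with probability at most $2^{-6m(d+\ell_m)}$, and there are at most $e^{m(1+\ell_m)}$ sets.

For (c), note that $G[S]$ has a spanning forest whose roots are a subset of $J$ together with at most $m/\ell_m$ other vertices. There are at most $16(en\ell_m/m)^{m/\ell_m}\le16e^{3m}$ such root sets. Given $l$ roots, the expected number of such forests on $m$ vertices is at most $\binom n{m-l}lm^{m-l-1}p^{m-l}\le(ed)^m$. The number of vertices counted in (c) is binomial with mean at least $0.4dm$, and it is independent of $G[S]$. So (c) fails with probability at most $\sum_{m\ge1}16(e^4d)^me^{-cdm}$.

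\emph{Step 2: the coordinates decay slowly.} Let $x$ satisfy the hypotheses, and put $m_2=\lfloor n/(4d)\rfloor$. For $k\le m\le m_2$, write $\ell=\ell_m$, $m'=m+\lfloor m/\ell^2\rfloor$ and $\mu=\max(x^*_{m'+1},\tau_k)$. We claim that
\begin{equation}\label{e:step}
x_m^*\le e^{8\ell^3}\mu .
\end{equation}
Suppose not. Let $S\subseteq S'$ index the $m$ and the $m'$ largest coordinates, and put $N=e^\ell\ge4d$. Call $v\notin J$ \emph{bad} if $d_v>N^4$ or $|(Mx)_v|>N^2\mu$. There are at most $(2d+1)n/N^4\le m/N^2$ bad vertices.

Let $U$ be a component of $G[S']$ with $|U|\le\ell^2$ that avoids $J$ and the bad vertices. Its outside neighbors are not in $S'$, so each entry of $M_{U,U}x_U$ has modulus at most $N^5\mu$. Also $\|M_{U,U}\|\le N^5$, so \eqref{e:liou} gives $\|M_{U,U}^{-1}\|\le N^{7|U|}$. Hence $\|x_U\|\le e^{8\ell^3}\mu$, and $U$ does not meet $S$.

Thus each component of $G[S']$ avoiding $J$ has more than $\ell^2$ vertices, or contains a bad vertex, or lies in $S'\setminus S$. There are at most $4m/\ell^2\le m'/\ell_{m'}$ such components, so (c) applies to $S'$. It provides at least $dm/4$ vertices. By (b), at most $12m\ell^{-2}(d+\ell+2\log\ell)\le dm/10$ of them have their neighbor in $S'\setminus S$. At most $m/N^2$ of them are bad. So there is a vertex $v\notin S'\cup J$ that is not bad and whose only neighbor in $S'$ lies in $S$. Row $v$ of $Mx$ now gives $|z|x_m^*\le2N^5\mu$, a contradiction. This proves \eqref{e:step}.

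Since $m'+1\ge m(1+\ell^{-2})$, at most $2\ell_m^3$ applications of \eqref{e:step} take us from $m$ past $m_2$. Therefore
\[
x_m^*\le e^{16\ell_m^6}\max(x^*_{m_2},\tau_k)\qquad(k\le m\le m_2).
\]
Taking $m=k$ gives $x^*_{m_2}\ge e^{-16\ell_k^6}\ge d^3\tau_k$. Taking $m=m_1:=\lceil n/d^3\rceil$ then gives $x^*_{m_1}\le e^{\log^7d}x^*_{m_2}$.

\emph{Step 3: a net.} Suppose that the conclusion of the lemma fails. After dividing $x$ and $\alpha$ by $x^*_{m_2}$, we have
\[
x^*_{m_2}=1,\qquad x^*_{m_1}\le e^{\log^7d},\qquad\|(Mx)_{J^c}\|\le d^{-3}\sqrt n,
\]
and $|x_u-\alpha|\le d^{-3}$ outside a set $T$ of size at most $2\rho n$. In particular $|\alpha|\le2$. Add the $m_2$ largest coordinates to $T$, and let $T_0\subset T$ index the $m_1$ largest. Define $\hat x$ to be $0$ on $T_0$, to be $x$ rounded to $d^{-3}\Z[i]$ on $T\setminus T_0$, and to be the rounding $\hat\alpha$ of $\alpha$ elsewhere.

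We have $|x_u-\hat x_u|\le2d^{-3}$ off $T_0$. So $(M(x-\hat x))_v=O(d^{-3/2})$ whenever $d_v\le2d$ and $v$ is neither in nor adjacent to $T_0$. By (a) and (b), it follows that $|(M\hat x)_v|\le1$ for all but $o(n)$ vertices $v$.

The possible vectors $\hat x$ form a deterministic family of size $e^{o(n)}$, because $|T|\le3\rho n$ and $\rho\log^7d\to0$. Fix one of them. Choose a set $T_1$ of $\lceil n/(5d)\rceil$ vertices with $|\hat x_u|\ge1/2$, and a disjoint set $T_2$ of $\lceil n/2\rceil$ vertices with $\hat x_v=\hat\alpha$. Condition on all edges except those between $T_1$ and $T_2$. The variables
\[
(M\hat x)_v=(z^2-1)\hat\alpha+\sum_uA_{vu}(\hat\alpha-z\hat x_u),\qquad v\in T_2,
\]
are then independent, and $|\hat\alpha-z\hat x_u|>2$ for $u\in T_1$. Hence $|(M\hat x)_v|>1$ either whenever $v$ has no neighbor in $T_1$, or whenever it has exactly one. Each of these events has probability at least $0.15$. So with probability $1-e^{-cn}$, at least $n/20$ vertices have $|(M\hat x)_v|>1$. A union bound over the family completes the proof.
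\end{proof}

\begin{cor}\label{c:spread}
On the event of Lemma~\ref{l:spread}, the following holds for $1\le k\le n/d^4$. Let $P$ be the orthogonal projection onto a subspace of dimension at least $k$ on which $\|(Kx)_{J^c}\|\le\omega_k\|x\|$. Then, for every $y\in\C^n$, at least $\rho n$ vertices $u$ satisfy $\|Pe_u-y\|\ge\omega_k$.
\end{cor}

\begin{proof}
Suppose not. Let $\xi$ be a standard complex Gaussian vector, and put $x=\frac{10n}kP\xi$, $\alpha=\frac{10n}ky^*\xi$ and $k'=\lceil k/4\rceil$. At least $k/2$ vertices have $P_{uu}\ge k/(2n)$, and each of them has $|x_u|<1$ with probability at most $1/50$. So $x^*_{k'}\ge1$ with probability at least $0.9$.

Moreover $\E\|(Mx)_{J^c}\|^2\le(20dn\omega_k/k)^2n$, and $\E|x_u-\alpha|^2\le(10n\omega_k/k)^2$ for all but $\rho n$ vertices. We have $\tau_{k'}\ge\omega_k^{1/2}$ and $dn\omega_k^{1/2}/k=o(\rho)$. By Markov's inequality, with probability $1-o(1)$ we get $\|(Mx)_{J^c}\|\le\tau_{k'}\sqrt n$, and $|x_u-\alpha|\le\tau_{k'}$ for all but $2\rho n$ vertices. This contradicts Lemma~\ref{l:spread}.
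\end{proof}

\subsection{Exchanging neighbors}
We use Kleitman's form of the Littlewood--Offord inequality. It applies to seminorms as well, by passing to a quotient.

\begin{thm}[Kleitman \cite{Kleitman}]\label{t:kleitman}
Let $f_1,\dots,f_m$ be vectors of norm at least $r>0$ in a normed space, and let $\epsilon_1,\dots,\epsilon_m$ be independent uniform signs. The probability that $\sum\epsilon_if_i$ lies in a given open ball of radius $r$ is at most $2^{-m}\binom m{\lfloor m/2\rfloor}\le m^{-1/2}$.
\end{thm}

\begin{pro}\label{p:switch}
Fix vertex sets $I,J$ with $|I|=|J|\le4$, and let $1\le k\le n/d^4$. Then
\[
\Pr\big(\sigma_{k+1}(K_{J^c,I^c})\le\omega_k^4\big)\le d^{-1/9}.
\]
\end{pro}

\begin{proof}
Write $\omega=\omega_k$ and $m=\lfloor d^{1/4}\rfloor$.

\emph{Step 1: an unlikely event.} Fix distinct vertices $a,b\notin I\cup J$. Let $\mathcal F$ be generated by $A_{ab}$, by the edges avoiding $a$ and $b$, and by the sums $A_{au}+A_{bu}$ for $u\ne a,b$. Let $S$ be the set of $u$ for which this sum is $1$. Given $\mathcal F$, the signs $\epsilon_u=A_{au}-A_{bu}$, $u\in S$, are independent and uniform.

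If $x_a=x_b$, then $(Kx)_a+(Kx)_b$ and all $(Kx)_u$ with $u\ne a,b$ are determined by $\mathcal F$ and $x$, while
\begin{equation}\label{e:diff}
(Kx)_b-(Kx)_a=d^{-1/2}\sum_{u\in S}\epsilon_uf_u(x),\qquad f_u(x):=x_u-x_a/z .
\end{equation}
Let $\Theta$ be the orthogonal projection onto $\{y\in\C^{J^c}:y_a=y_b\}$. The set
\[
\mathcal B=\{x\in\C^{I^c}:\ x_a=x_b,\ \|x\|\le1,\ \|\Theta Kx\|\le\omega^4\}
\]
is $\mathcal F$-measurable, and so is the seminorm $\|f\|_{\mathcal B}=\sup_{x\in\mathcal B}|f(x)|$ on linear forms. Let $\mathcal E_{ab}$ be the event that at least $m$ vertices $u\in S$ have $\|f_u\|_{\mathcal B}\ge\omega^2/8$, and yet $\|\sum_{u\in S}\epsilon_uf_u\|_{\mathcal B}<\omega^2/8$. By Theorem~\ref{t:kleitman}, $\Pr(\mathcal E_{ab})\le m^{-1/2}$.

\emph{Step 2: small singular values force this event for many pairs.} Assume the conclusion of Corollary~\ref{c:spread} for both $J$ and $I$. Assume also the following property:
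\begin{equation}\label{e:mix}
\text{if }|T|\ge\rho n,\text{ then all but }n/\sqrt d\text{ vertices have at least }\sqrt d\text{ neighbors in }T.
\end{equation}
These assumptions fail with probability $O(e^{-cd})$. Indeed, if $|U|=\lceil n/\sqrt d\rceil$, the number of edges between $U$ and $T\setminus U$ is binomial with mean at least $|U|\rho d/2$. It is below $|U|\sqrt d$ with probability at most $e^{-c\rho n\sqrt d}$, and there are at most $4^n$ pairs $(T,U)$.

Suppose that $\sigma_{k+1}(K_{J^c,I^c})\le\omega^4$. Since $K$ is symmetric, there are subspaces $\cV\subset\C^{I^c}$ and $\cV'\subset\C^{J^c}$ of dimension $k+1$ with
\[
\|(Kx)_{J^c}\|\le\omega^4\|x\|\quad(x\in\cV),\qquad\|(Kx')_{I^c}\|\le\omega^4\|x'\|\quad(x'\in\cV').
\]
Let $\pi_u$ and $\pi_u'$ be the orthogonal projections of $e_u$ onto $\cV$ and $\cV'$.

Let $T$ consist of the $\lceil\rho n\rceil$ vertices with the largest $\|\pi_u\|$. These norms are at least $\omega$ by Corollary~\ref{c:spread}. By \eqref{e:mix}, at least $n/2$ vertices $a\notin T\cup I\cup J$ have distinct neighbors $u_1,\dots,u_m\in T$. Fix such an $a$, and put $y_u=\pi_u-\pi_a/\bar z$ for every $u$. Then $\|y_u\|\le2$, and $\|y_{u_i}\|\ge\omega/2$ because $\|\pi_a\|\le\|\pi_{u_i}\|$.

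Apply Corollary~\ref{c:spread} to $\cV\cap y_{u_i}^\perp$. It shows that $T_i=\{v:\dist(y_v,\C y_{u_i})\ge\omega\}$ has at least $\rho n$ elements. By \eqref{e:mix} and Corollary~\ref{c:spread} for $\cV'$, at least $\rho n/2$ vertices $b\notin I\cup J\cup\{a\}$ have both of the following properties:
\[
\|\pi'_a-\pi'_b\|\ge\omega,\qquad b\text{ has distinct neighbors }v_i\in T_i\ \ (1\le i\le m).
\]
We show that $\mathcal E_{ab}$ holds for each such $b$ at graph distance at least $3$ from $a$. For such $b$, the $u_i$ and $v_i$ are $2m$ distinct elements of $S$.

For $x\in\cV$ we have $f_u(x)=y_u^*x$. The unit vectors of $\cV$ orthogonal to $\pi_a-\pi_b$ belong to $\mathcal B$. So $\|f_u\|_{\mathcal B}\ge\dist(y_u,\C(\pi_a-\pi_b))$. Splitting $y_{u_i}$ and $y_{v_i}$ into components along and orthogonal to $\pi_a-\pi_b$, we get
\[
\omega^2/2\le\|y_{u_i}\wedge y_{v_i}\|\le2\|f_{u_i}\|_{\mathcal B}+2\|f_{v_i}\|_{\mathcal B}.
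\]
Hence at least $m$ vertices $u\in S$ have $\|f_u\|_{\mathcal B}\ge\omega^2/8$.

Next choose a unit vector $x'\in\cV'$ with $|x'_a-x'_b|\ge\omega$. For $x\in\mathcal B$,
\[
(Kx')^Tx=x'^TKx=x'^T\Theta Kx+\tfrac12(x'_a-x'_b)\big((Kx)_a-(Kx)_b\big).
\]
The left side and the first term on the right have modulus at most $\omega^4$. By \eqref{e:diff}, we conclude that $\|\sum\epsilon_uf_u\|_{\mathcal B}\le4\sqrt d\,\omega^3<\omega^2/8$. So $\mathcal E_{ab}$ holds.

\emph{Step 3: counting.} We have found $\rho n^2/4$ pairs $(a,b)$ that satisfy $\mathcal E_{ab}$ or are at distance at most $2$. The expected number of such pairs is at most $n^2(m^{-1/2}+2d^2/n)$. By Markov's inequality, the probability in the proposition is $O(e^{-cd}+d^{-1/8}/\rho)$, which is at most $d^{-1/9}$ for large $d$.
\end{proof}

\subsection{The least singular value}

\begin{pro}\label{p:least}
With probability $1-o(1)$, we have $\log(1/\sigma_1)\le36\,d\log^8n$.
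\end{pro}

\begin{proof}
Put $\omega=\omega_1$, $\tau=\omega^4$ and $\Gamma=K^{-1}$. We will use the trivial bound $\|K\|\le n^2$, and the fact that $\tau$ is smaller than any power of $1/n$.

The $2\times2$ block of $V$ in \eqref{e:V} has determinant of order $1/d$. Its inverse has the form $\left(\begin{smallmatrix}\alpha&\beta\\\beta&\alpha\end{smallmatrix}\right)$ with $|\beta|\le2\sqrt d$. Choose numbers $\gamma_u$ with $\gamma_u^2=\Gamma_{uu}+\alpha$. When the edge $uv$ is added,
\begin{equation}\label{e:ratio}
\Big|\frac{\det K^+}{\det K}\Big|\ge\frac cd\,|\Gamma_{uv}+\beta+\gamma_u\gamma_v|\,|\Gamma_{uv}+\beta-\gamma_u\gamma_v| .
\end{equation}
Call $(u,v)$ \emph{resonant} if one of the last two factors is at most $\tau^2$.

\emph{Resonant pairs are rare.} Fix one of the two factors, and let $\vartheta$ be the proportion of all $n^2$ pairs for which it is at most $\tau^2$. Choose $u_1,\dots,u_4,v_1,\dots,v_4$ independently and uniformly. By two applications of Jensen's inequality, all sixteen pairs $(u_i,v_l)$ have this property with conditional probability at least $\vartheta^{16}$.

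Suppose that they do and that the eight vertices are distinct. Put $I=\{u_i\}$ and $J=\{v_l\}$. Then $\Gamma_{I,J}$ is within $4\tau^2$ of a matrix of rank at most two. So there is a two-dimensional space of vectors $x=\Gamma\xi$, with $\xi\in\C^J$, on which $\|x_I\|\le4\tau^2\|\xi\|\le4n^2\tau^2\|x\|$. Since $(Kx)_{J^c}=0$, these vectors satisfy $\|K_{J^c,I^c}x_{I^c}\|\le n^2\|x_I\|\le\tau\|x_{I^c}\|$. Thus $\sigma_2(K_{J^c,I^c})\le\tau$. Proposition~\ref{p:switch} now gives $\E\vartheta^{16}\le d^{-1/9}+C/n$, and so $\E\vartheta\le Cd^{-1/144}$.

\emph{Adding a random edge.} Choose $u,v$ independently and uniformly, and add the edge $uv$ if $u\ne v$ and it is absent. Outside an event of probability $O(d^{-1/144})$, an edge is added, the pair is not resonant, $\sigma_2>\tau$, and Corollary~\ref{c:spread} holds with $J=\emptyset$. Assume all of this.

By \eqref{e:ratio}, $|\det K^+/\det K|\ge\tau^5\max(1,|\Gamma_{uv}|)$. Since $V$ has rank two, $\sigma_i^+\le\sigma_{i+2}$, and so $\prod_{i\ge2}\sigma_i^+\le n^4\tau^{-2}\prod_{i\ge2}\sigma_i$. Hence
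\begin{equation}\label{e:lift}
\sigma_1^+\ge\tau^8\sigma_1\max(1,|\Gamma_{uv}|).
\end{equation}
Suppose in addition that $\sigma_1\le\tau^2$. The singular value decomposition gives $\|\Gamma-\sigma_1^{-1}xx'^T\|\le1/\tau$, where $x,x'$ are unit vectors with $\|Kx\|=\|Kx'\|=\sigma_1$. By Corollary~\ref{c:spread}, at least $\rho^2n^2$ pairs $(u,v)$ have $|x_u|,|x'_v|\ge\omega$. For these pairs $|\Gamma_{uv}|\ge\omega^2/(2\sigma_1)$, and \eqref{e:lift} gives $\sigma_1^+\ge\tau^9$.

Each of the graphs $G$ and $G^+$ is uniform given its number of edges. So their laws differ in total variation by $O((nd)^{-1/2}+p)$. Let $P_l=\Pr(\sigma_1<\tau^{9l})$ for $l\ge1$. By \eqref{e:lift}, outside the exceptional event, $\sigma_1^+<\tau^{9(l+1)}$ forces $\sigma_1<\tau^{9l}$. It also forces $(u,v)$ to avoid the $\rho^2n^2$ pairs above. Therefore
\[
P_{l+1}\le(1-\rho^2)P_l+Cd^{-1/144}.
\]
Iterating gives $P_{\lfloor d\rfloor}\le(1-\rho^2)^{d-2}+C\rho^{-2}d^{-1/144}\to0$.
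\end{proof}

\subsection{Proof of Theorem~\ref{t:small}}
It remains to prove \eqref{e:goal} for $d<n^{1/10}$. Now $\eta_0=d^{-10}$, so \eqref{e:wegner} gives $\cN(\eta_0)\le n/d^9$ with probability $1-o(1)$.

Changing one edge changes $\cN(y)$ by at most $2$. By the Efron--Stein inequality, $\operatorname{Var}\cN(y)\le2nd$. For $n^{2/3}\le k\le n/d^4$, Proposition~\ref{p:switch} gives $\Pr(\cN(\omega_k^4)\le k)\ge1/2$. Chebyshev's inequality then gives
\[
\Pr\big(\cN(\omega_k^4)\ge2k\big)\le Cnd/k^2\le Cn^{-1/5}.
\]
Take a union bound over the powers of two in this range. With probability $1-o(1)$, we get $\log(1/\sigma_i)\le4\log^8(4n/i)$ for all $4n^{2/3}\le i\le n/d^9$. For smaller $i$ we use Proposition~\ref{p:least}. Altogether, with probability $1-o(1)$,
\[
p\sum_i\log_+(\eta_0/\sigma_i)\le Cp\big(n^{2/3}d\log^8n+nd^{-9}\log^8d\big)=o(1).
\]
This proves \eqref{e:goal}, and with it Theorem~\ref{t:small}. \qed

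\section{No outliers: proving Theorem~\ref{t:out}}\label{s:out}

Let $\lambda$ be a non-real eigenvalue of $B$, and let $x$ be a unit vector with $M(\lambda)x=0$. The real quadratic polynomial $z\mapsto x^*M(z)x$ has roots $\lambda$ and $\bar\lambda$, so $|\lambda|^2=x^*Dx-1$, as in Kotani and Sunada \cite{KS}. By Chernoff's bound, all non-real eigenvalues lie in $\cA$ with probability $1-O(n^{-k})$. Since $B$ is real, it remains to exclude eigenvalues from
\[
\mathcal Z=\{z\in\cA:\ \sin\theta\ge\delta,\ s\notin[-4\sin^2\theta-\delta,\,\delta]\}.
\]

Fix $z\in\mathcal Z$. Take $L\ge1/\gamma$ and $\eta=n^{-1+\gamma/4}$. Then $\eta_0\le\eta\le1/d$ and $\eps=n^{-\gamma/24}$. Put $\beta=\sqrt\eps/(n\eta)$, so that $t=d\eta\le n^{-3\gamma/4}\le\beta$. We apply Proposition~\ref{p:second} with $\phi=Q_2^{m-1}$, for a fixed integer $m$.

By \eqref{e:circle}, Markov's inequality and a union bound over vertices, we have $\Xi\le n^{\gamma/100}Q_2$ and $|Q_1|\le\sin\theta+\delta/4$, outside an event of probability smaller than any power of $1/n$. When these bounds hold, $s+2\sin^2\theta-2Q_1\sin\theta$ has modulus at least $\delta/2$, and its sign depends only on $z$. Proposition~\ref{p:second} therefore gives
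\[
\frac\delta2\,\E Q_2^m\le o(1)\,\E Q_2^m+C\sum_{l=1}^m\beta^l\,\E Q_2^{m-l}.
\]
Here the term $l=m$ absorbs the exceptional event and the error $O(d^{-k})$. By Young's inequality, $\E Q_2^m\le C\beta^m$. If $\sigma_1(K)\le\eta$, then $Q_2\ge1/(2n\eta)$. Hence
\[
\Pr\big(\sigma_1(K(z))\le\eta\big)\le C\eps^{m/2}=Cn^{-m\gamma/48}.
\]

Choose $m$ large, and take a union bound over an $n^{-2}$-net of $\mathcal Z$ of polynomial size. On $\cA$ we have $\|K(z)-K(z')\|\le n|z-z'|$. So with probability $1-O(n^{-k})$, the matrix $K(z)$ is invertible for every $z\in\mathcal Z$. \qed

\appendix
\section{Proof of Proposition~\ref{p:weak}}\label{s:app}

The proof removes vertices, so we consider $G(m,p)$ for $n-\sqrt d\le m\le n$. We keep the same values of $d=np$ and $z$ in the definition of $K$. Put $Q=\frac1m\tr R$ and $\beta=(1-p)m/n$. For given $m$ and $\eta\in[\eta_0,1]$, let
\[
\Gamma_q=1+\max\,\sup_{\eta'\ge\eta}\|R_{11}(\eta')\|_q,
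\]
where the maximum is over the two graphs $G(m,p)$ and $G(m-1,p)$.

\begin{lem}\label{l:step}
There is an absolute constant $C_0\ge2$ such that, for $2\le q\le d/C_0$,
\[
\big\|(|R_{vv}|-14)_+\big\|_q+\|R_{vv}-Q\|_q+\|(2\cos\theta+\eta j-\beta Q)Q-1\|_q\le C(q\Gamma_{C_0q})^{C_0}\eps .
\]
\end{lem}

\begin{proof}
Write $U\lesssim b$ if, for some absolute constant $C'$, we have $\|U\|_q\le C(q\Gamma_{C'q})^{C'}b$ for all $2\le q\le d/C'$. Such bounds can be added and multiplied.

Let $\tR$ be the resolvent of the graph with $v$ deleted. Let $a$ be the indicator vector of the neighbors of $v$, and put $\Pi=\operatorname{diag}(a)$ and $X=a-p\one$. Then $a$ is independent of $\tR$. By \eqref{e:ward}--\eqref{e:one},
\begin{equation}\label{e:A0}
\tR_{uu}\lesssim1,\qquad\tR_{uu'}\lesssim\log d,\qquad p(\tR\one)_u\lesssim\sqrt{\frac d{n\eta}}\le\sqrt d\,\eps,\qquad p^2\one^T\tR\one\lesssim\frac d{n\eta}+\frac{d^{3/2}}n\le2d\eps .
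\end{equation}
For the last bound we used \eqref{e:one} on both sides of $\tR$. Here and below, each estimate also holds with rows and columns exchanged.

\emph{Sums over neighbors.} Suppose that $b_u\lesssim b$ uniformly in $u$. If each $b_u$ is independent of $a_u$, then H\"older's inequality $\sum a_u|b_u|\le d_v^{1-1/(2q)}(\sum a_u|b_u|^{2q})^{1/(2q)}$ gives
\begin{equation}\label{e:A1}
\sum_ua_u|b_u|\lesssim db .
\end{equation}
If the whole family $(b_u)$ is independent of $a$, then symmetrization and Khintchine's inequality give
\begin{equation}\label{e:A2}
\Big\|\sum_uX_ub_u\Big\|_q\le C\sqrt q\,\Big\|\Big(\sum_u(a_u+p^2)|b_u|^2\Big)^{1/2}\Big\|_q,\qquad\text{and hence}\quad\sum_uX_ub_u\lesssim\sqrt d\,b .
\end{equation}
Write $a_{u'}=p+X_{u'}$ and use \eqref{e:ward} and \eqref{e:A2}. This gives the first of the following bounds, and \eqref{e:A2} then gives the second:
\begin{equation}\label{e:A3}
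\sum_{u'\ne u}a_{u'}|\tR_{uu'}|^2\lesssim\frac d{n\eta}+\sqrt d\log^2d\lesssim d\eps^2,\qquad\sum_{u'\ne u}\tR_{uu'}X_{u'}\lesssim\sqrt d\,\eps .
\end{equation}
From \eqref{e:A0}, \eqref{e:A1} and \eqref{e:A3} we obtain
\begin{equation}\label{e:A4}
\|\Pi\tR\Pi\|_F+\|\Pi\tR a\|+\|a^T\tR\Pi\|\lesssim d\eps .
\end{equation}

We next use decoupling \cite[Theorem~6.1.1]{Vershynin}. The $L^q$ norm of an off-diagonal quadratic form in independent centered variables is at most four times that of the bilinear form in two independent copies. Apply this to each real component. With \eqref{e:A2} and \eqref{e:A3}, it gives $\sum_{u\ne u'}X_u\tR_{uu'}X_{u'}\lesssim d\eps$. Since $X_u^2=p(1-p)+(1-2p)X_u$, the bounds \eqref{e:A0} and \eqref{e:A2} now give
\begin{equation}\label{e:A5}
a^T\tR a-p(1-p)\tr\tR\lesssim d\eps .
\end{equation}

\emph{The Schur complement.} Let $R'$ be the inverse of $K+\eta j$ with row and column $v$ removed. Then
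\[
R_{vv}^{-1}=K_{vv}+\eta j-\frac1da^TR'a,\qquad|\tr R-\tr R'|=\Big|\sum_uR_{uv}R_{vv}^{-1}R_{vu}\Big|\le\frac1\eta .
\]
The matrices $R'$ and $\tR$ differ because deleting $v$ lowers the degrees of its neighbors. Precisely, $R'=\tR-\tR\,\Pi(dw)^{-1}\Pi R'$.

Let $\Omega=\{\|\Pi\tR\Pi\|_F\le d/4\}$, so that $1_{\Omega^c}\lesssim\eps$ by \eqref{e:A4}. On $\Omega$ we have $\|\Pi R'y\|\le2\|\Pi\tR y\|$ for every vector $y$. Consequently
\begin{align*}
1_\Omega|a^T(R'-\tR)a|&\le\frac4d\|a^T\tR\Pi\|\,\|\Pi\tR a\|\lesssim d\eps^2,\\
1_\Omega|\tr(R'-\tR)|&\le\frac4d\|\tR\Pi\|_F\|\Pi\tR\|_F\lesssim\frac1\eta,
\end{align*}
where the last step uses \eqref{e:ward} and \eqref{e:A1}. Also $K_{vv}-2\cos\theta\lesssim d^{-1/3}$.

Put $Z=2\cos\theta+\eta j-\beta Q$. With \eqref{e:A5}, these bounds give $1_\Omega(R_{vv}^{-1}-Z)\lesssim\eps$. Multiplying by $R_{vv}$ and using $1_{\Omega^c}\lesssim\eps$, we conclude that
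\[
\mathcal E_v:=ZR_{vv}-1\lesssim\eps,\qquad\mathcal E:=ZQ-1=\frac1m\sum_v\mathcal E_v\lesssim\eps .
\]
If $|\mathcal E|\le1/2$, then $|Q|(|Q|/2-3)\le3/2$, so $|Q|\le7$ and $|Z|\ge1/14$. In that case $|R_{vv}|\le14(1+|\mathcal E_v|)$ and $|R_{vv}-Q|\le14|\mathcal E_v-\mathcal E|$. The indicator of the remaining event is at most $2|\mathcal E|\lesssim\eps$. This proves the lemma.
\end{proof}

We now prove Proposition~\ref{p:weak}. Put $\kappa=(2C_0^{C_0})^{6L}$ and $\eta_k=\kappa^k\eta_0$. If $\eta_k\le\eta\le1$, then $\min(d,n\eta)\ge\kappa^{k/L}$, and so $\eps\le(2C_0^{C_0})^{-k}$. For $k\ge1$ we then also have $C_0^{k+1}\le d$ and $k\le\sqrt d$. Consider the statement
\[
(\mathrm S_k)\qquad\|R_{11}(\eta)\|_{C_0^k}\le15\quad\text{for all }\eta\ge\eta_k\text{ and }n-k\le m\le n .
\]
The bound is trivial for $\eta\ge1$, so $(\mathrm S_k)$ holds when $\eta_k\ge1$.

Suppose that $\eta_k<1$ and that $(\mathrm S_{k+1})$ holds. By \eqref{e:mono}, $\Gamma_{C_0^{k+1}}\le1+15\kappa$ for $\eta\ge\eta_k$ and $m\ge n-k$. Lemma~\ref{l:step} then gives
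\[
\|R_{11}(\eta)\|_{C_0^k}\le14+C(1+15\kappa)^{C_0}2^{-k}.
\]
This is at most $15$ if $k\ge k_0$, for a constant $k_0$ depending only on $L$. By downward induction, $(\mathrm S_k)$ holds for all $k\ge k_0$.

Finally, fix $q\ge2$ and choose a constant $k\ge k_0$ with $C_0^k\ge C_0q$. By $(\mathrm S_k)$ and \eqref{e:mono}, we have $\Gamma_{C_0q}\le1+15\kappa^k$ for $m=n$ and all $\eta\ge\eta_0$. One more application of Lemma~\ref{l:step} gives the three bounds of the proposition. \qed

\end{document}
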